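\documentclass[11pt, oneside]{amsart}
\usepackage{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{hyperref}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{condition}[theorem]{Condition}
\numberwithin{equation}{section}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\cO}{\mathcal{O}}
\newcommand{\cD}{\mathcal{D}}
\newcommand{\cH}{\mathcal{H}}
\newcommand{\fn}{\mathfrak{n}}
\newcommand{\fm}{\mathfrak{m}}
\newcommand{\fp}{\mathfrak{p}}
\newcommand{\rb}{\overline{\rho}}
\newcommand{\GL}{\mathrm{GL}}
\newcommand{\Gal}{\mathrm{Gal}}
\newcommand{\Sel}{\mathrm{Sel}}
\newcommand{\Ind}{\mathrm{Ind}}
\newcommand{\ad}{\mathrm{ad}}
\newcommand{\crk}{\operatorname{corank}}

\begin{document}

\title{Non-Noetherian ordinary deformation rings over cyclotomic towers}
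\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Let $F$ be a totally real field, $p$ an odd prime, $\rb$ a two-dimensional, irreducible, odd, ordinary mod $p$ Galois representation of $F$, and $R_\infty$ its ordinary deformation ring over the cyclotomic $\Z_p$-extension of $F$. The question whether $R_\infty$ is always Noetherian goes back to Hida. We show that the answer is negative for every $F$ and every $p$. When $\rb$ is induced from a totally real quadratic extension $K/F$, the ring is non-Noetherian as soon as a prime above $p$ splits in $K$. The converse holds if a classical $\mu$-invariant vanishes. For $p\geq7$ we give modular examples of weight two over $\Q$ for which $R_\infty$ is moreover obstructed, and for $p=3,5,7$ we give examples coming from elliptic curves.
\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

The subject of this paper is the growth of ordinary Galois deformation rings in a cyclotomic tower.

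We start with the background. Mazur \cite{Mazur} attached a universal deformation ring to a mod $p$ Galois representation $\rb$. Since the work of Wiles \cite{Wiles}, its ordinary quotient has been identified in many cases with a Hecke algebra, so that its size measures congruences between modular forms. Hida \cite{HidaAdjoint,HidaBook} let the base field run through the layers $F_n$ of the cyclotomic $\Z_p$-extension $F_\infty$ of a totally real field $F$. This gives a tower of ordinary deformation rings $R_n$, with surjective transition maps, and a limit
\[R_\infty=\varprojlim R_n\]
which classifies the ordinary deformations over $F_\infty$. He posed the problem of the growth of these rings \cite[pp.~354--357]{HidaBook}, and proved that $R_\infty$ is Noetherian when an adjoint $\mu$-invariant vanishes \cite[Corollary 5.11]{HidaBook}.

Burungale and Clozel took up this problem. They note that $R_\infty$ is not known to be Noetherian, and expect that it often is \cite[\S\S1.1--1.3]{BC}. Their result is the following.

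\begin{theorem}[\cite{BC}]
Suppose that $p$ is unramified in $F$, and that $\rb$ is ordinary of weight two, indecomposable at the primes above $p$, automorphic, and adequate over $F(\mu_p)$. If $R_\infty$ is Noetherian and two adjoint $\mu$-invariants vanish, then $R_\infty$ is a power series ring over the Witt vectors.
\end{theorem}

They describe the local indecomposability as inessential \cite[\S1.4]{BC}. Burungale, Clozel and Mazur \cite{BCM} went on to study how large the dimension of $R_\infty$ can be. Ray and Sujatha \cite{RS} refined the theorem by observing that the Noetherian hypothesis is itself equivalent to the vanishing of a $\mu$-invariant. To our knowledge, no irreducible $\rb$ with $R_\infty$ non-Noetherian has been recorded.

We show that such $\rb$ exist. Throughout, $\rb$ is absolutely irreducible, totally odd, ordinary and $p$-distinguished (Condition \ref{cond}), and $\cO$ is the coefficient ring. Let $h_n$ be the minimal number of topological generators of the $\cO$-algebra $R_n$. For a quadratic extension $K/F$, let $r_2(K)$ be the number of complex places of $K$ and put
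\[d_K=\sum_{v\mid p,\ v\text{ split in }K}[F_v:\Q_p].\]

\begin{theorem}\label{A}
Suppose that $\rb$ is induced from a quadratic extension $K/F$.
\begin{enumerate}
\item We have $h_n\geq(d_K-r_2(K))p^n-O(1)$. In particular $R_\infty$ is not Noetherian if $d_K>r_2(K)$.
\item Suppose that $K$ is totally real, and that the cyclotomic $\mu$-invariant of the field cut out by $\ad^0\rb$ and $\mu_p$ is zero. Then $h_n=d_Kp^n+O(1)$, and $R_\infty$ is Noetherian if and only if no prime above $p$ splits in $K$.
\end{enumerate}
\end{theorem}

See Theorems \ref{lower} and \ref{exact}. Our second result says that failure of the Noetherian property forces obstructions. Here $\omega$ is the mod $p$ cyclotomic character, and $\rb$ need not be induced.

\begin{theorem}\label{B}
\begin{enumerate}
\item If $R_\infty$ is Noetherian and $\rb\not\simeq\rb\otimes\omega$, then $R_\infty$ is a power series ring over $\cO$.
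\item If $R_\infty$ is not Noetherian and every $R_n$ is finite over $\cO$, then $R_\infty$ is not formally smooth over $\cO$.
\end{enumerate}
\end{theorem}

Part (1) is a form of the results of \cite{BC,RS}, which we prove without automorphy or adequacy because our examples need it. Part (2) is a converse to them. Together the two theorems give the following unconditional statements.

\begin{theorem}\label{C}
\begin{enumerate}
\item For every totally real $F$ and every odd $p$, there is a $\rb$ for which $R_\infty$ is not Noetherian.
\item Let $F=\Q$ and $p\geq7$. There is a $\rb$, coming from a $p$-ordinary newform of weight two and absolutely irreducible over $\Q(\mu_p)$, for which $R_\infty$ is neither Noetherian nor formally smooth, and $R_n$ is free over $\cO$ of rank at least $2^{p^n}$.
\item Let $F=\Q$ and $p\in\{3,5,7\}$. There are non-CM elliptic curves $E/\Q$, with infinitely many $j$-invariants, which have good ordinary reduction at $p$, absolutely irreducible $E[p]$, and non-Noetherian $R_\infty$.
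\end{enumerate}
\end{theorem}

The mechanism behind Theorem \ref{A} is simple. On the whole of $\ad^0\rb$, the ordinary conditions at $p$ exactly balance the archimedean terms of the Euler characteristic. When $\rb$ is induced, $\ad^0\rb$ has a two-dimensional summand on which they need not balance, and the excess is multiplied by $p^n$ over $F_n$. The use of an unbalanced submodule to bound a $\mu$-invariant from below is taken from Greenberg's treatment of elliptic curves with a $p$-isogeny \cite[\S5]{Greenberg99}; see also Drinen \cite{Drinen} on symmetric powers. Over the base field $\Q$, the exceptional behaviour of representations induced from a real quadratic field in which $p$ splits is known from the work of Cho--Vatsal \cite{CV}, Bella\"iche--Dimitrov \cite{BD} and Hida \cite{HidaCyclicity}.

In our examples $\rb$ is split at $p$ and $\ad^0\rb$ is reducible. We do not decide whether $R_\infty$ is Noetherian when $\ad^0\rb$ is irreducible, which is the situation under the indecomposability hypothesis of \cite{BC}. There one expects a positive answer.

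Section 2 defines the rings $R_n$ and computes their tangent spaces. Section 3 recovers $R_n$ from $R_\infty$. Theorems \ref{A} and \ref{B} are proved in Section 4, and Theorem \ref{C} in Section 5.

\medskip
\paragraph*{\textbf{Notations}}
The prime $p$ is odd. The ring $\cO$ is the ring of integers of a finite extension of $\Q_p$, with uniformizer $\varpi$ and residue field $k$. The field $F$ is totally real of degree $d$, and $[F_n:F]=p^n$. We choose a topological generator $\gamma$ of $\Gamma=\Gal(F_\infty/F)$ and set $\gamma_n=\gamma^{p^n}$. We write $\Omega=k[[\Gamma]]=k[[T]]$ with $T=\gamma-1$, so that $\gamma_n-1=T^{p^n}$.

Let $S$ be a finite set of places of $F$ containing those above $p$ and $\infty$, and $F_S$ the maximal extension unramified outside $S$. For $0\leq n\leq\infty$ put $G_n=\Gal(F_S/F_n)$. For a finite place $w$ of $F_n$, we denote by $D_w\supset I_w$ the decomposition and inertia subgroups of the absolute Galois group of $F_n$. Every finite place of $F$ has finitely many extensions to $F_\infty$, and $s$ is the number of places of $F_\infty$ above $p$. Dimensions are taken over $k$.

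\section{Ordinary deformation rings}

This section collects standard facts; compare \cite[\S1.3]{BC}. We fix a continuous representation $\rb\colon G_0\to\GL_2(k)$ and a character $\nu\colon G_0\to\cO^\times$ lifting $\det\rb$. The following is assumed everywhere.

\begin{condition}\label{cond}
\begin{enumerate}
\item $\rb$ is absolutely irreducible, and $\det\rb(c_v)=-1$ for the complex conjugation $c_v$ at each $v\mid\infty$.
\item For each $v\mid p$ we are given a $D_v$-stable line $\ell_v\subset k^2$. The characters $\overline{\varepsilon}_v$ of $\ell_v$ and $\overline{\delta}_v$ of $k^2/\ell_v$ are distinct, and $\overline{\delta}_v$ is unramified.
\end{enumerate}
\end{condition}

By conjugation we get a line $\ell_w$ for every decomposition group $D_w$ above $p$. Put $M=\ad^0\rb$. Let $\mathfrak{b}_w\subset M$ be the stabilizer of $\ell_w$, and $\fn_w\subset\mathfrak{b}_w$ the line of nilpotent elements.

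\begin{lemma}\label{irr}
The restriction $\rb|_{G_\infty}$ is absolutely irreducible, so $M^{G_\infty}=0$. The characters $\overline{\varepsilon}_v$ and $\overline{\delta}_v$ remain distinct over $F_\infty$.
\end{lemma}
\begin{proof}
The group $\rb(G_0)/\rb(G_\infty)$ is a cyclic $p$-group. If $\rb|_{G_\infty}$ were reducible over $\overline{k}$, it would be a sum of two characters by Clifford's theorem. If they were distinct, $G_0$ would fix both eigenlines, since $p$ is odd. If they were equal, $\rb(G_0)$ would be abelian. Both cases contradict Condition \ref{cond}. The last assertion holds because $\overline{\varepsilon}_v/\overline{\delta}_v$ has order prime to $p$.
\end{proof}

\begin{definition}
Let $0\leq n\leq\infty$, and let $A$ be an Artinian local $\cO$-algebra with residue field $k$. A continuous lifting $\rho\colon G_n\to\GL_2(A)$ of $\rb$ is \textbf{ordinary} if, for each place $w\mid p$ of $F_n$, the line $\ell_w$ lifts to a $D_w$-stable direct summand of $A^2$ with unramified quotient. We let $\cD_n(A)$ be the set of ordinary liftings with determinant $\nu$, modulo conjugation by $1+M_2(\fm_A)$.
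\end{definition}

A stable lifting of $\ell_w$ is unique. Indeed, it is an eigenline of $\rho(x)$ for any $x\in D_w$ such that $\rb(x)$ has distinct eigenvalues, and such an $x$ exists by Lemma \ref{irr}.

For $n<\infty$, the functor $\cD_n$ is pro-represented by a complete Noetherian local $\cO$-algebra $R_n$ \cite{Mazur}. For $n\leq\infty$ let $t_n\subset H^1(G_n,M)$ be the tangent space of $\cD_n$, so that $h_n=\dim t_n$. Since $M^{G_\infty}=0$, inflation-restriction gives
\begin{equation}\label{infres}
H^1(G_n,M)\simeq H^1(G_\infty,M)^{\gamma_n=1}.
\end{equation}
Hence $t_n\to t_{n+1}$ is injective and $R_{n+1}\to R_n$ is surjective.

\begin{lemma}\label{limit}
The ring $R_\infty=\varprojlim R_n$ pro-represents $\cD_\infty$. It is Noetherian if and only if $h_n$ is bounded.
\end{lemma}
\begin{proof}
The group $\GL_2(A)$ is finite and $G_\infty=\bigcap G_n$. So a continuous homomorphism $G_\infty\to\GL_2(A)$ extends to some $G_n$, and two extensions agree after increasing $n$. By compactness, each condition defining $\cD_\infty$ then holds over $F_n$ for large $n$. Thus $\cD_\infty(A)=\varinjlim\cD_n(A)$, which is the first assertion.

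If the maximal ideal of $R_\infty$ has $h$ generators, then $h_n\leq h$ for all $n$. Conversely, if $t_\infty=\bigcup t_n$ has finite dimension $h$, then $R_\infty$ is a quotient of $\cO[[X_1,\ldots,X_h]]$.
\end{proof}

We call $R_\infty$ \textbf{formally smooth} if $\cD_\infty(A')\to\cD_\infty(A)$ is surjective for every surjection $A'\to A$.

\begin{definition}
For $n\leq\infty$, the \textbf{residual Selmer group} is
\[\Sel(F_n)=\mathrm{Ker}\Big(H^1(G_n,M)\to\bigoplus_{w\mid p}H^1(D_w,M/\fn_w)\Big).\]
\end{definition}

\begin{lemma}\label{tangent}
We have $\Sel(F_n)\subset t_n$, with codimension at most $s$.
\end{lemma}
\begin{proof}
A class lies in $t_n$ if and only if, on each $D_w$ with $w\mid p$, it is represented by a cocycle $c$ with $c(D_w)\subset\mathfrak{b}_w$ and $c(I_w)\subset\fn_w$. It lies in $\Sel(F_n)$ if and only if one can take $c(D_w)\subset\fn_w$. The unramified homomorphisms $D_w\to\mathfrak{b}_w/\fn_w$ form a line, and there are at most $s$ places $w$.
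\end{proof}

\section{Descent in the cyclotomic tower}

Here we describe $R_n$ in terms of the action of $\Gamma$ on $R_\infty$. The method is that of Hida's control theorems \cite[\S3]{HidaAdjoint}.

Let $g\in G_0$ and $[\rho]\in\cD_\infty(A)$. Choose $L\in\GL_2(A)$ lifting $\rb(g)$ and set $\rho^g(x)=L^{-1}\rho(gxg^{-1})L$. The class of $\rho^g$ lies in $\cD_\infty(A)$ and does not depend on $L$. It equals $[\rho]$ if $g\in G_\infty$. So $\Gamma$ acts on $\cD_\infty$ and on $R_\infty$. On $t_\infty$ this is the usual action on cohomology, up to inversion in $\Gamma$.

Let $B_n$ be the quotient of $R_\infty$ by the closed ideal generated by the elements $\gamma_n x-x$. It pro-represents the functor of $\gamma_n$-fixed points of $\cD_\infty$.

\begin{proposition}\label{control}
The ring $R_n$ is the quotient of $B_n$ by an ideal with at most $s$ generators.
\end{proposition}
\begin{proof}
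Lift $\gamma_n$ to an element $g\in G_n$ generating a closed subgroup isomorphic to $\Z_p$, so that $G_n=G_\infty\rtimes g^{\Z_p}$. Let $[\rho]\in\cD_\infty(A)$ be fixed by $\gamma_n$. Then there is a lifting $L$ of $\rb(g)$ such that $\rho(gxg^{-1})=L\rho(x)L^{-1}$ for all $x\in G_\infty$. By Lemma \ref{irr} and Schur's lemma, $L$ is unique up to $1+\fm_A$. As $p$ is odd, exactly one choice has $\det L=\nu(g)$. The element $\rb(g)$ has $p$-power order, hence so has $L$. Therefore $g\mapsto L$ extends $\rho$ to a continuous lifting $\tilde\rho$ of $\rb|_{G_n}$ with determinant $\nu$, and $\tilde\rho$ is the only such extension.

Let $w\mid p$ be a place of $F_n$ and $w'$ a place of $F_\infty$ above it. The group $D_{w'}$ is normal in $D_w$, and the $D_{w'}$-stable lifting of $\ell_w$ is unique. This lifting is thus stable under $\tilde\rho(D_w)$. The character $\delta_w$ of the quotient is trivial on $I_{w'}$. The group $I_w/I_{w'}$ embeds in $\Gamma$, so it has a topological generator $\tau_w$. Hence $\tilde\rho$ is ordinary if and only if $\delta_w(\tau_w)=1$ for all $w\mid p$.

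Conversely, an element of $\cD_n(A)$ restricts to a $\gamma_n$-fixed class, and the construction recovers it by uniqueness. The quantities $\delta_w(\tau_w)-1$ are functorial in $A$. They therefore define at most $s$ elements of $B_n$, which cut out $R_n$.
\end{proof}

\section{Selmer groups and the Noetherian property}

\subsection{Preliminaries on Galois cohomology}

The corank of a discrete $\Omega$-module is the rank of its Pontryagin dual. A cofinitely generated module $X$ is finite if and only if its corank is zero. The structure theorem over $\Omega$ gives, for $j\geq1$,
\begin{equation}\label{index}
\dim X[T^j]-\dim X/T^jX=j\crk X,
\end{equation}
and $\dim X/T^jX$ is bounded in $j$. For a finite place $v$ of $F$ and a finite $k[D_v]$-module $N$, put $\cH_v(N)=\bigoplus_{w\mid v}H^1(D_w,N)$, where $w$ runs through the places of $F_\infty$ above $v$. The next lemma is the mod $p$ version of formulas of Greenberg \cite{Greenberg89}.

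\begin{lemma}\label{euler}
\begin{enumerate}
\item Let $N$ be a finite $k[G_0]$-module. The $H^i(G_\infty,N)$ are cofinitely generated, and
\[\crk H^1(G_\infty,N)-\crk H^2(G_\infty,N)=\sum_{v\mid\infty}\dim N^{c_v=-1}.\]
If $H^2(G_\infty,N)$ is finite, it is zero.
\item Let $N$ be a finite $k[D_v]$-module. Then $H^2(D_w,N)=0$ for every place $w\mid v$ of $F_\infty$. The module $\cH_v(N)$ is cofinitely generated, of corank $[F_v:\Q_p]\dim N$ if $v\mid p$ and of corank $0$ otherwise.
\end{enumerate}
\end{lemma}
\begin{proof}
Let $\mathbf{N}$ be the module of continuous functions $\Gamma\to N$. Shapiro's lemma gives $H^i(G_\infty,N)=H^i(G_0,\mathbf{N})$. Consider the cohomology sequence of
\[0\to N\to\mathbf{N}\xrightarrow{T}\mathbf{N}\to0.\]
It shows that $H^i(G_0,\mathbf{N})[T]$ is finite, which gives cofinite generation. With \eqref{index} it gives
\[\sum(-1)^i\crk H^i(G_0,\mathbf{N})=\sum(-1)^i\dim H^i(G_0,N).\]
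Tate's global Euler characteristic formula \cite[Chapter VIII]{NSW} now yields the formula in (1). Since $H^3(G_0,N)=0$, the module $H^2(G_0,\mathbf{N})$ is $T$-divisible, so it vanishes if it is finite.

In (2), the group $D_w$ has $p$-cohomological dimension at most one, because $p^\infty$ divides $[F_{\infty,w}:F_v]$. The rest follows as above from the local Euler characteristic formula \cite[Chapter VII]{NSW}.
\end{proof}

The following argument is due to Coates and Sujatha \cite[\S3]{CS}.

\begin{lemma}\label{fine}
Let $N$ be a finite $k[G_0]$-module. Let $L\subset F_S$ be a finite Galois extension of $F$ which contains $\mu_p$ and trivializes $N$. Suppose that the $\mu$-invariant of the cyclotomic $\Z_p$-extension $L_\infty/L$ is zero. Then the map $H^1(G_\infty,N)\to\bigoplus_{v\mid p}\cH_v(N)$ has finite kernel, and $H^2(G_\infty,N)=0$.
\end{lemma}
\begin{proof}
By hypothesis, the maximal unramified abelian extension of exponent $p$ of $L_\infty$ is finite. A class which is locally trivial above $S$ restricts to an everywhere unramified homomorphism over $L_\infty$, and restriction to $L_\infty$ has finite kernel. So there are finitely many such classes. As $\cH_v(N)$ is finite for $v\nmid p$, the first assertion follows.

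The same reasoning applies to $N^*(1)$. The kernel of $H^1(G_n,N^*(1))\to H^1(G_\infty,N^*(1))$ has dimension at most $\dim N$. Thus the classes of $H^1(G_n,N^*(1))$ which are locally trivial above $S$ form a space of bounded dimension. By Poitou--Tate duality, so do the locally trivial classes of $H^2(G_n,N)$. The sum of the local groups $H^2$ above $S$ also has bounded dimension. Hence $H^2(G_\infty,N)=\varinjlim H^2(G_n,N)$ is finite, and it is zero by Lemma \ref{euler}.
\end{proof}

\subsection{Growth and formal smoothness}

We put
\[m(\rb)=\crk\Sel(F_\infty).\]
This integer does not change when $k$ is enlarged.

\begin{proposition}\label{growth}
We have $h_n=m(\rb)p^n+O(1)$. In particular $R_\infty$ is Noetherian if and only if $m(\rb)=0$.
\end{proposition}
\begin{proof}
For places $w'\mid w\mid p$ of $F_\infty$ and $F_n$, the kernel of $H^1(D_w,M/\fn_w)\to H^1(D_{w'},M/\fn_w)$ has dimension at most $2$, since $D_w/D_{w'}\simeq\Z_p$. By \eqref{infres}, $\Sel(F_n)$ therefore has codimension at most $2s$ in $\Sel(F_\infty)[T^{p^n}]$. Now apply \eqref{index} and Lemmas \ref{tangent} and \ref{limit}.
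\end{proof}

In view of this, the next two theorems prove Theorem \ref{B}.

\begin{theorem}\label{smooth}
Assume $m(\rb)=0$ and $\rb\not\simeq\rb\otimes\omega$. Then $R_\infty\simeq\cO[[X_1,\ldots,X_h]]$ for some $h$.
\end{theorem}
\begin{proof}
Consider the map with kernel $\Sel(F_\infty)$,
\[\phi\colon H^1(G_\infty,M)\to\bigoplus_{v\mid p}\cH_v(M/\fn_v).\]

\textbf{Step 1}: $H^2(G_\infty,M)=0$ and $\phi$ is surjective. Since $\rb$ is totally odd, $\dim M^{c_v=-1}=2$ for all $v\mid\infty$. By Lemma \ref{euler}, the source of $\phi$ has corank $2d+\crk H^2(G_\infty,M)$ and the target has corank $2d$. The kernel is finite. So $H^2(G_\infty,M)$ is finite, hence zero, and $\mathrm{Coker}\,\phi$ is finite.

Identify $M$ with its dual by the trace form, and let
\[Y=\varprojlim H^1(G_n,M(1))=H^1(G_0,M(1)\otimes\Omega).\]
Because $H^2(G_\infty,M)=0$, the direct limit of the Poitou--Tate sequences gives an exact sequence
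\[H^1(G_\infty,M)\to\bigoplus_{v\in S,\ v\nmid\infty}\cH_v(M)\to Y^\vee\to0.\]
For $v\mid p$ the map $\cH_v(M)\to\cH_v(M/\fn_v)$ is surjective by Lemma \ref{euler}(2). Thus the dual of $\mathrm{Coker}\,\phi$ is a finite submodule of $Y$. But $Y[T]$ is a quotient of $H^0(G_0,M(1))$, which is zero because $\rb$ is irreducible and not isomorphic to $\rb\otimes\omega$. Therefore $\phi$ is surjective.

\textbf{Step 2}: lifting. Let $A'\to A$ be a surjection whose kernel $J$ is killed by $\fm_{A'}$, and let $[\rho]\in\cD_\infty(A)$. By Step 1, $\rho$ lifts to $\rho'\colon G_\infty\to\GL_2(A')$ with determinant $\nu$.

Let $w\mid p$. The representation $\rho|_{D_w}$ is an extension of an unramified character $\delta$ by $\nu\delta^{-1}$. Lift $\delta$ to an unramified character with values in $A'^\times$. The cocycle defining the extension then lifts too, since $H^2(D_w,\fn_w)=0$. This gives an ordinary lifting $\rho'_w$ of $\rho|_{D_w}$ with determinant $\nu$.

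Write $\rho'_w=(1+c_w)\rho'|_{D_w}$ with $c_w\in Z^1(D_w,M\otimes J)$. As $\phi$ is surjective, there is $c\in Z^1(G_\infty,M\otimes J)$ such that every $c|_{D_w}-c_w$ is cohomologous to a cocycle with values in $\fn_w\otimes J$. Then $(1+c)\rho'$ is an ordinary lifting of $\rho$. So $R_\infty$ is formally smooth. It is Noetherian by Proposition \ref{growth}, hence a power series ring.
\end{proof}

\begin{theorem}\label{converse}
Assume that $R_\infty$ is formally smooth. Then $R_n/\varpi$ has Krull dimension at least $m(\rb)p^n-s$. In particular $m(\rb)=0$ if every $R_n$ is finite over $\cO$.
\end{theorem}
\begin{proof}
The ring $B_n/\varpi$ pro-represents the $\gamma_n$-fixed points of $\cD_\infty$ on Artinian $k$-algebras. Its tangent space is $t_\infty[T^{p^n}]$, which is finite-dimensional.

Let $A'\to A$ be a surjection of such algebras, with kernel $J$ killed by $\fm_{A'}$, and let $x\in\cD_\infty(A)$ be fixed by $\gamma_n$. By hypothesis $x$ has a lifting $x'\in\cD_\infty(A')$. The liftings form a torsor under $t_\infty\otimes J$, compatibly with $\gamma_n$. The class of $\gamma_nx'-x'$ in $(t_\infty/T^{p^n}t_\infty)\otimes J$ is independent of $x'$ and functorial in $A'\to A$. It vanishes if and only if $x$ has a fixed lifting.

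We have thus an obstruction theory, and the usual argument \cite[\S1.6]{Mazur} presents $B_n/\varpi$ as a quotient of a power series ring over $k$ in $\dim t_\infty[T^{p^n}]$ variables by at most $\dim t_\infty/T^{p^n}t_\infty$ relations. By Lemma \ref{tangent}, $t_\infty$ has corank $m(\rb)$. So \eqref{index} shows that $B_n/\varpi$ has Krull dimension at least $m(\rb)p^n$. Proposition \ref{control} finishes the proof.
\end{proof}

\subsection{Case of an induced representation}

Suppose now that $\rb=\Ind_K^F\varphi$, where $K/F$ is quadratic and $\varphi$ is a character with values in $k^\times$ (enlarging $k$ if needed). In a suitable basis, $\rb(g)$ is diagonal if $g$ fixes $K$ and antidiagonal otherwise. We call the two coordinate lines the axes. There is a decomposition of $G_0$-modules
\[M=U\oplus W,\]
where $U$ is the line of diagonal matrices of trace zero and $W$ is the plane of antidiagonal matrices.

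\begin{lemma}\label{local}
\begin{enumerate}
\item Let $v\mid\infty$. If $v$ splits in $K$, then $c_v$ acts by $1$ on $U$ and by $-1$ on $W$. Otherwise $\dim W^{c_v=-1}=1$.
\item Let $v\mid p$. If $v$ splits in $K$, then $\fn_v$ is a direct summand of the $D_v$-module $W$. Otherwise $W\to M/\fn_v$ is an isomorphism.
\end{enumerate}
\end{lemma}
\begin{proof}
(1) If $v$ splits, then $\rb(c_v)=\pm\mathrm{diag}(1,-1)$ by oddness. Otherwise $\rb(c_v)$ is antidiagonal, so it exchanges the upper and lower triangular lines of $W$.

(2) An antidiagonal matrix is nilpotent only if it is triangular. So $\fn_v\subset W$ if and only if $\ell_v$ is an axis. If $v$ splits, then $\rb|_{D_v}$ is diagonal with distinct characters. Hence $\ell_v$ is an axis, and $\fn_v$ is one of the two triangular lines of $W$, both of which are stable. If $v$ does not split, then $\rb(D_v)$ contains an antidiagonal matrix and no axis is stable. Hence $\fn_v\cap W=0$.
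\end{proof}

\begin{theorem}\label{lower}
We have $m(\rb)\geq d_K-r_2(K)$.
\end{theorem}
\begin{proof}
The group $\Sel(F_\infty)$ contains the kernel of
\[H^1(G_\infty,W)\to\bigoplus_{v\mid p}\cH_v\big(W/(W\cap\fn_v)\big).\]
Exactly $r_2(K)$ real places of $F$ do not split in $K$. By Lemmas \ref{euler} and \ref{local}, the source has corank at least $2d-r_2(K)$, while the target has corank $d_K+2(d-d_K)=2d-d_K$.
\end{proof}

With Proposition \ref{growth}, this proves Theorem \ref{A}(1). It also has a consequence in characteristic zero. Let $\rho\colon G_0\to\GL_2(\cO)$ be an ordinary lifting of $\rb$, and put $\mathcal{M}=\ad^0\rho\otimes\Q_p/\Z_p$. For $w\mid p$, let $\mathcal{M}_w^+\subset\mathcal{M}$ be the submodule given by the nilpotent endomorphisms which kill the ordinary line. Greenberg's Selmer group $\Sel(F_\infty,\mathcal{M})$ consists of the classes of $H^1(G_\infty,\mathcal{M})$ which are unramified outside $p$ and vanish in $H^1(I_w,\mathcal{M}/\mathcal{M}_w^+)$ for all $w\mid p$.

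\begin{corollary}\label{mu}
Assume $d_K>r_2(K)$. Then $\Sel(F_\infty,\mathcal{M})[\varpi]$ is infinite. So $\Sel(F_\infty,\mathcal{M})$ has positive $\mu$-invariant if it is cotorsion over $\cO[[\Gamma]]$.
\end{corollary}
\begin{proof}
The classes of $\Sel(F_\infty)$ which vanish in $\cH_v(M)$ for all finite $v\in S$ prime to $p$ form a subgroup of finite index, by Lemma \ref{euler}(2). This subgroup is infinite by Theorem \ref{lower}. It maps to $\Sel(F_\infty,\mathcal{M})[\varpi]$, injectively because $\mathcal{M}^{G_\infty}=0$.
\end{proof}

\subsection{Case $K$ totally real}

Let $L$ be the extension of $F$ cut out by $M$ and $\omega$.

\begin{theorem}\label{exact}
Assume that $K$ is totally real and that the $\mu$-invariant of $L_\infty/L$ is zero. Then $m(\rb)=d_K$.
\end{theorem}
\begin{proof}
Lemma \ref{fine} applies to $U$ and $W$, so $H^2(G_\infty,U)=H^2(G_\infty,W)=0$. By Lemmas \ref{euler} and \ref{local}(1), $H^1(G_\infty,U)$ is finite and $H^1(G_\infty,W)$ has corank $2d$. Thus $m(\rb)$ is the corank of the kernel of the composite
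\[H^1(G_\infty,W)\to\bigoplus_{v\mid p}\cH_v(W)\to\bigoplus_{v\mid p}\cH_v(M/\fn_v).\]
The first map has finite kernel by Lemma \ref{fine}. Its source and target both have corank $2d$, so its cokernel is finite too. Hence $m(\rb)$ is the corank of the kernel of the second map. By Lemma \ref{local}(2), that kernel is the sum of the $\cH_v(\fn_v)$ over the $v\mid p$ which split in $K$. Its corank is $d_K$.
\end{proof}

This proves Theorem \ref{A}(2). The hypothesis on $L$ is a case of Iwasawa's conjecture. It holds when $L/\Q$ is abelian, by Ferrero and Washington \cite{FW}.

\section{Construction of examples}

In what follows $\sigma$ is the non-trivial automorphism of $K/F$. The set $S$ is any finite set containing the places above $p$ and $\infty$ and those where $\rb$ ramifies.

\subsection{Case of weight one}

\begin{proof}[Proof of Theorem \ref{C}(1)]
By weak approximation, there is a totally real quadratic extension $K/F$ in which every $v\mid p$ splits. For the same reason there is $\alpha\in K^\times$ with the following two properties. It has opposite signs at the two places above each real place of $F$. At the two places above each $v\mid p$ it is a unit, and it is a square at exactly one of them.

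Let $\varphi$ be the character of $K(\sqrt\alpha)/K$ and $\rb=\Ind_K^F\varphi$. Since $\varphi\neq\varphi^\sigma$, this representation is absolutely irreducible. It is totally odd. At each $v\mid p$ it is unramified, with Frobenius eigenvalues $1$ and $-1$. So Condition \ref{cond} holds, and $m(\rb)\geq d$ by Theorem \ref{lower}.
\end{proof}

Both behaviours can occur for a single Artin representation as $p$ varies. Take $F=\Q$, $K=\Q(\sqrt{13})$ and $\alpha=(-1+\sqrt{13})/2$. Let $\rb_p$ be the reduction of the representation induced from the character $\varphi$ of $K(\sqrt\alpha)/K$, with $k=\mathbb{F}_{p^2}$. In the two cases below, $\ell_p$ may be either eigenline of Frobenius.

\begin{proposition}
Let $p\geq5$.
\begin{enumerate}
\item If $\left(\frac{p}{13}\right)=-1$, then $R_\infty$ is a power series ring over $\cO$ in finitely many variables.
\item If $\left(\frac{p}{13}\right)=1$ and $p\equiv2\pmod3$, for instance if $p=17$, then $h_n=p^n+O(1)$ and $R_\infty$ is not Noetherian.
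\end{enumerate}
\end{proposition}
\begin{proof}
We have $\alpha\alpha^\sigma=-3$. So $\rb_p$ is odd, absolutely irreducible and unramified at $p$, and $L=\Q(\sqrt{13},\sqrt{-3},\mu_p)$ is abelian. In case (1) the Frobenius at $p$ has trace zero. In case (2) its eigenvalues are signs with product $\left(\frac{-3}{p}\right)=-1$. In both cases they are distinct, so Condition \ref{cond} holds. Theorem \ref{exact} gives $m(\rb_p)=0$ and $m(\rb_p)=1$ respectively. As $\rb_p\otimes\omega$ is ramified at $p$, it is not isomorphic to $\rb_p$. We conclude by Theorem \ref{smooth} and Proposition \ref{growth}.
\end{proof}

\subsection{Case of weight two}

Let $F=\Q$ and $p\geq7$. Let $K$ be a real quadratic field in which $p$ splits as $\fp\fp'$. Fix an unramified character $\varepsilon\colon D_p\to\overline{\mathbb{F}}_p^\times$ with $\varepsilon^2\neq1$.

\begin{lemma}\label{weighttwo}
There is a character $\varphi$ of the absolute Galois group of $K$, with values in $\overline{\mathbb{F}}_p^\times$, such that $\rb=\Ind_K^\Q\varphi$ satisfies
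\[\det\rb=\omega,\qquad\rb|_{D_p}\simeq\omega\varepsilon\oplus\varepsilon^{-1}.\]
This representation is absolutely irreducible over $\Q(\mu_{p^\infty})$.
\end{lemma}
\begin{proof}
Let $\eta$ be the character of $K/\Q$ and $\mathrm{Ver}\colon\Gal(\Q^{\mathrm{ab}}/\Q)\to\Gal(K^{\mathrm{ab}}/K)$ the transfer. Then $\det\Ind\varphi=\eta\cdot(\varphi\circ\mathrm{Ver})$.

The transfer is injective. Indeed, by class field theory its kernel is the intersection of $\widehat\Z^\times$ with the closure of the totally positive units in $\widehat\cO_K^\times$. By Chevalley's congruence subgroup theorem for units, this closure is isomorphic to $\widehat\Z$. The automorphism $\sigma$ acts on it by $-1$, so it fixes only the identity.

Hence there is a character $\varphi_0$ with $\varphi_0\circ\mathrm{Ver}=\eta\omega$. By the Grunwald--Wang theorem there is a character $\chi$, also with values in $\overline{\mathbb{F}}_p^\times$, which is trivial at $\fp$ and equal to $(\varepsilon\varphi_0)^{-1}$ at $\fp'$. Put $\varphi=\varphi_0\chi/\chi^\sigma$. Then $\varphi\circ\mathrm{Ver}=\eta\omega$, and $\varphi$ equals $\varepsilon^{-1}$ at $\fp'$. This gives the two formulas.

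Finally, $K\not\subset\Q(\mu_{p^\infty})$ because $p$ splits in $K$. The character $\varphi/\varphi^\sigma$ equals $\omega\varepsilon^2$ at $\fp$, so it is non-trivial over $\Q_p(\mu_{p^\infty})$. This gives the irreducibility.
\end{proof}

For this $\rb$, Condition \ref{cond} holds with $\overline\delta_p=\varepsilon^{-1}$, and we take for $\nu$ the $p$-adic cyclotomic character. Apart from the local splitting of $\rb$, this is the deformation problem of \cite{BC}. By Serre's conjecture \cite{KW}, $\rb$ comes from a newform $f$ of weight two and trivial character whose level is the prime-to-$p$ conductor of $\rb$. The form $f$ is ordinary because $\rb|_{D_p}$ is reducible. We enlarge $\cO$ so that it contains the coefficients of $f$.

We need the following case of Thorne's finiteness theorem; see also \cite[Theorem 2.4.2]{BLGGT}.

\begin{theorem}[{\cite[Theorem 10.2]{Thorne}}]\label{thorne}
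Let $p\geq7$ and let $E$ be an imaginary CM field not containing $\mu_p$. Let $\Sigma$ be a finite set of finite places of $E^+$, all split in $E$, which contains those above $p$. Let $\pi$ be an ordinary, regular algebraic, polarized cuspidal representation of $\GL_2(\mathbb{A}_E)$, unramified outside $\Sigma$. Suppose that its residual representation is absolutely irreducible over $E(\mu_p)$. Consider the polarized deformations of this representation which have the multiplier of $\pi$, are unramified outside $\Sigma$, and are semistable ordinary of the weight of $\pi$ above $p$. Then their universal ring is finite over $\cO$.
\end{theorem}

\begin{proof}[Proof of Theorem \ref{C}(2)]
Let $w$ be the place of $F_n$ above $p$. As a $D_w$-module,
\[M=k(\omega\varepsilon^2)\oplus k\oplus k(\omega^{-1}\varepsilon^{-2}),\]
and the first summand is $\fn_w$. None of the three characters equals $\omega$, and only the middle one is trivial. So the three summands have vanishing $H^2$, and their $H^1$ have dimensions $p^n$, $p^n+1$ and $p^n$. In particular the ring of ordinary liftings of $\rb|_{D_w}$ with determinant $\nu$ is formally smooth over $\cO$, by the local argument in Step 2 of Theorem \ref{smooth}.

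\textbf{Step 1}: $R_n$ is finite over $\cO$. Choose an imaginary quadratic field $E_0$ in which all primes of $S$ split. It ramifies outside $S$, so it is linearly disjoint from $\Q_S$. By Lemma \ref{weighttwo}, Theorem \ref{thorne} applies to the base change of $f$ to the abelian field $E=F_nE_0$. Let $R^{\mathrm{pol}}$ be the resulting ring.

The universal deformation over $R_n$ is symplectic with multiplier $\nu$, so its restriction to $E$ is polarized \cite[\S1.1]{BLGGT}. This restriction satisfies the local condition at $p$ in Theorem \ref{thorne}, because our local lifting ring is reduced and flat and all its $\overline\Q_p$-points are semistable ordinary of weight two. We get a map $R^{\mathrm{pol}}\to R_n$. As $[E:F_n]=2$ is prime to $p$, restriction to $E$ is injective on $H^1(G_n,M)$. So the map is surjective, and $R_n$ is finite over $\cO$.

Theorem \ref{lower} gives $m(\rb)\geq1$. By Proposition \ref{growth} and Theorem \ref{converse}, $R_\infty$ is neither Noetherian nor formally smooth.

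\textbf{Step 2}: the rank of $R_n$. Tate's formula gives $\dim H^1(G_n,W)\geq2p^n$, while $H^1(D_w,W/\fn_w)$ has dimension $p^n$. Thus $h=h_n\geq p^n$.

The ordinary classes in $H^1(D_w,M)$ form a subspace $L_w$ of dimension $p^n+1$ and codimension $2p^n$. Let $C$ be the cokernel of $H^1(G_n,M)\to H^1(D_w,M)/L_w$. Since $\dim H^1(G_n,M)=2p^n+\dim H^2(G_n,M)$, we have
\[h=\dim H^2(G_n,M)+\dim C.\]
The local deformation problem being smooth, the right side bounds the number of relations of $R_n$ (see \cite[\S2.2]{CHT} and \cite[\S3.1]{BC}). Hence
\[R_n=\cO[[X_1,\ldots,X_h]]/(f_1,\ldots,f_h),\]
where each $f_i$ lies in $(X_1,\ldots,X_h)^2$ modulo $\varpi$. By Step 1, $(\varpi,f_1,\ldots,f_h)$ is a system of parameters, hence a regular sequence. So $R_n$ is free over $\cO$, and its rank is the multiplicity of the ideal $(f_1,\ldots,f_h)$ of $k[[X_1,\ldots,X_h]]$. This is at least the multiplicity $2^h$ of $(X_1,\ldots,X_h)^2$.
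\end{proof}

\subsection{Case of elliptic curves}

\begin{proof}[Proof of Theorem \ref{C}(3)]
Let $Y'$, resp.\ $Y$, be the modular curve over $\Q$ of elliptic curves $E$ with an ordered, resp.\ unordered, pair of distinct lines in $E[p]$. Remove from both the points with $j=0$ or $1728$. Then $\pi\colon Y'\to Y$ is an \'etale double cover, and $Y'$ is geometrically irreducible, being open in $X_0(p^2)$. The completion of $Y$ is $X_0(p^2)/w_{p^2}$. For $p\leq7$ it has genus zero and a rational cusp, so $Y$ is open in $\mathbb{P}^1_\Q$.

The set $V_\infty=\pi(Y'(\mathbb{R}))$ is open in $Y(\mathbb{R})$. It is non-empty, because complex conjugation has two eigenlines on the $p$-torsion of any real elliptic curve. Let $V_p\subset Y(\Q_p)$ be the image of the set of points of $Y'(\Q_p)$ with $j\in1+p\Z_p$, which is also open. For $p=3,5,7$, the invariant $1\in\mathbb{F}_p$ is ordinary and different from $0$ and $1728$. The canonical lifting of a curve with this invariant has split $p$-torsion, so $V_p$ is non-empty.

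By Hilbert's irreducibility theorem with weak approximation \cite[Chapter 3]{Serre}, there are infinitely many $y\in Y(\Q)\cap V_\infty\cap V_p$ whose fibre $\pi^{-1}(y)$ is the spectrum of a quadratic field $K$. This field is real, and $p$ splits in it. With $j=j(y)$, let $E$ be the curve
\[y_1^2+x_1y_1=x_1^3-\frac{36}{j-1728}\,x_1-\frac{1}{j-1728}.\]
It has invariant $j$, and its discriminant $j^2/(j-1728)^3$ is a $p$-adic unit. So it has good ordinary reduction at $p$.

Since $\mathrm{Aut}(E_{\overline\Q})=\{\pm1\}$, the point $y$ gives two lines of $E[p]$ which are defined over $K$ and exchanged by $\sigma$. Thus $E[p]=\Ind_K^\Q\varphi$. By ordinarity, exactly one of $\varphi$ and $\varphi^\sigma$ is ramified at a given prime above $p$. So $E[p]$ is absolutely irreducible and satisfies Condition \ref{cond}. Theorem \ref{lower} gives $m(E[p])\geq1$. Only finitely many of these $j$-invariants are CM.
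\end{proof}

By Corollary \ref{mu}, the Selmer group of $\ad^0T_pE\otimes\Q_p/\Z_p$ over the cyclotomic $\Z_p$-extension of $\Q$ has infinite $p$-torsion for each of these curves, although $E$ has no rational $p$-isogeny.

\end{document}
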